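\documentclass{amsart}

\usepackage{enumerate,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Quasiregular Mappings with Sobolev Dilatation]{On Branching of Quasiregular Mappings with Sobolev Dilatation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A nonconstant quasiregular mapping in dimension three or four is a local homeomorphism if its dilatation tensor belongs to $W^{1,2}_{\loc}$. This answers a question of Heinonen and Kilpel\"ainen in these dimensions. In higher dimensions the same holds if the inner dilatation is at most $120$, and $W^{1,4}_{\loc}$ suffices without any such restriction.
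\end{abstract}

\maketitle

\section{Introduction}

By Liouville's theorem, a nonconstant conformal mapping of a domain $\Omega\subset\R^n$, $n\ge3$, has no branch points. We ask how much regularity of the conformal structure is needed for this to persist. A continuous mapping $f\in W^{1,n}_{\loc}(\Omega,\R^n)$ is quasiregular if $\abs{Df}^n\le KJ_f$ a.e.\ for some constant $K$, where $\abs{\cdot}$ is the operator norm and $J_f=\det Df$. If $f$ is nonconstant, then $J_f>0$ a.e., and the dilatation tensor
\[
G_f=J_f^{-2/n}(Df)^tDf
\]
is bounded, is uniformly positive definite, and has determinant $1$. The branch set $B_f$ consists of the points where $f$ is not a local homeomorphism.

Heinonen and Kilpel\"ainen \cite{HK} proved that a Lipschitz mapping of class $W^{2,2}_{\loc}$ with $J_f\ge c>0$ has no branch points. They asked whether a quasiregular mapping with $G_f\in W^{1,2}_{\loc}$ must be a local homeomorphism; see also \cite[\S1]{KO}. The function $z^2$ shows that the question concerns $n\ge3$ only.

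\begin{theorem}\label{T1}
Let $n=3$ or $n=4$. If $f\colon\Omega\to\R^n$ is a nonconstant quasiregular mapping and $G_f\in W^{1,2}_{\loc}(\Omega)$, then $f$ is a local homeomorphism.
\end{theorem}

Martio, Ryazanov and Vuorinen \cite{MRyV} showed that $B_f$ is empty when $G_f$ has vanishing mean oscillation, which covers $G_f\in W^{1,n}_{\loc}$. For $n=3$, Theorem~\ref{T1} can also be obtained by combining the blow-up method of \cite{MRyV,GMRV} with the theorem of Martio and Rickman \cite{MR} that a nonempty branch set in $\R^3$ has positive length. Our argument treats all dimensions at once, and for $n\ge5$ it gives an exponent that does not grow with $n$. We write $K_I(f)$ for the inner dilatation, the essential supremum of $J_f\abs{(Df)^{-1}}^n$.

\begin{theorem}\label{T2}
Let $n\ge5$ and let $f\colon\Omega\to\R^n$ be a nonconstant quasiregular mapping. Set
\[
\mu=\min\Bigl\{1,\Bigl(\frac{120}{K_I(f)}\Bigr)^{1/(n-1)}\Bigr\},\qquad p=\min\{4,\ n-(n-2)\mu\}.
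\]
If $G_f\in W^{1,p}_{\loc}(\Omega)$, then $f$ is a local homeomorphism. In particular, $W^{1,4}_{\loc}$ always suffices, and $W^{1,2}_{\loc}$ suffices when $K_I(f)\le120$.
\end{theorem}

This falls short of a complete answer: we do not settle the question of Heinonen and Kilpel\"ainen when $n\ge5$ and $K_I(f)>120$. Example~\ref{ico} shows why the topological part of the proof stops there. In the remaining cases we determine the exact degree of integrability that rules out branching.

\begin{theorem}\label{T3}
Let $P\colon[0,\infty)\to[0,\infty)$ be continuous, with $P(t)/t$ nondecreasing and
\begin{equation}\label{div}
\int_1^\infty\frac{P(t)}{t^3}\,dt=\infty .
\end{equation}
Let $f\colon\Omega\to\R^n$, $n\ge3$, be a nonconstant quasiregular mapping, and suppose that $n\le4$ or $K_I(f)\le120$. If $G_f\in W^{1,1}_{\loc}(\Omega)$ and $P(\abs{\nabla G_f})\in L^1_{\loc}(\Omega)$, then $f$ is a local homeomorphism.
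\end{theorem}

For instance, one may take $P(t)=t^2/\log(e+t)$. By Example~\ref{wind}, the theorem fails in every dimension as soon as the integral in \eqref{div} converges.

The proofs show that the local index of $f$ equals $1$ everywhere. Sobolev regularity of $G_f$ makes the branch set small. Near a branch point of least index, a mapping with such a small branch set is the orbit map of a finite group, and Smith theory restricts this group severely. The use of points of least multiplicity goes back to the work of Chernavskii and V\"ais\"al\"a; see \cite{Va}. The closest topological result is due to Aaltonen and Pankka \cite{AP}. They proved that local monodromy groups are perfect where the branch set has codimension greater than two, and they pointed out that Smith theory applies to normal branched covers. The Poincar\'e sphere, which is responsible for the number $120$, also appears in Zhong's recent work \cite{Zh} on proper branched coverings.

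We use the following facts from \cite[\S I.4]{Ri}. A nonconstant quasiregular mapping is discrete, open and sense-preserving. Its local index $i(x,f)$ is a positive integer, which equals $1$ exactly when $x\notin B_f$. Given $x_0\in\Omega$, let $V_r=B(f(x_0),r)$ and let $U_r$ be the component of $f^{-1}(V_r)$ containing $x_0$. For small $r$ the mapping $f\colon U_r\to V_r$ is proper and onto, $U_s=U_r\cap f^{-1}(V_s)$ for $s<r$, and
\begin{equation}\label{sum}
\sum_{x\in U_r\cap f^{-1}(y)}i(x,f)=i(x_0,f),\qquad y\in V_r .
\end{equation}
The sets $U_r$ form a neighborhood basis at $x_0$. We denote Hausdorff measure by $\HH^s$ and topological dimension by $\dim$.

\section{Proof of Theorem \ref{T1}}

In this section $n\ge3$ is arbitrary and $f\colon\Omega\to\R^n$ is nonconstant and quasiregular. We write $G=G_f$, and $G_{x,r}$ for the mean of $G$ over $B(x,r)$. The first lemma is a pointwise form of the blow-up argument of \cite{MRyV,GMRV}.

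\begin{lemma}\label{osc}
If $x_0\in B_f$, then
\[
\liminf_{r\to0}\frac1{r^n}\int_{B(x_0,r)}\abs{G-G_{x_0,r}}\,dx>0 .
\]
\end{lemma}

\begin{proof}
We may take $x_0=0$ and $f(0)=0$. Put $d=i(0,f)$ and $B=B(0,1)$. Suppose that the lower limit is zero. Since $G$ is bounded, there are radii $r_j\to0$ such that $G_j(x)=G(r_jx)$ converges in $L^1(B)$ to a constant matrix $A$. This matrix is positive definite and $\det A=1$. We will show that $d=1$.

Let $L(r)$ and $l(r)$ be the maximum and minimum of $\abs f$ on the sphere $\abs x=r$. By \cite[Theorem II.4.3]{Ri}, the ratio $L(r)/l(r)$ stays bounded as $r\to0$. For small $r$ the multiplicity of $f$ in $\overline B(0,r)$ is at most $d$, by \eqref{sum}. Apply the $K_O$-inequality \cite[Theorem II.2.4]{Ri} to the paths joining the boundary spheres of the ring $r/2\le\abs x\le r$. Whenever $l(r)>L(r/2)$, it gives
\[
(\log2)^{1-n}\le Kd\Bigl(\log\frac{l(r)}{L(r/2)}\Bigr)^{1-n}.
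\]
Hence $l(r)/L(r/2)$ is bounded as well. Therefore $l(r/2)\ge cL(r)$ for some $c>0$ and all small $r$.

Let $f_j(x)=f(r_jx)/L(r_j)$. Then $\abs{f_j}\le1$ in $B$, because $f$ is open, and $\abs{f_j}\ge c$ on the sphere $\abs x=1/2$. By the Caccioppoli and reverse H\"older inequalities \cite{BI}, the sequence $f_j$ is bounded in $W^{1,q}_{\loc}(B)$ for some $q>n$. After passing to a subsequence, $f_j\to g$ locally uniformly, $Df_j\to Dg$ weakly in $L^q_{\loc}$, and $J_{f_j}\to J_g$ weakly in $L^{q/n}_{\loc}$. The mapping $g$ is nonconstant, and
\begin{equation}\label{deg}
\deg(g,B(0,1/2),0)=d .
\end{equation}

Set $T=A^{-1/2}$. Then $\abs{Df_j\,T}^n=\kappa_jJ_{f_j}$, where the functions $\kappa_j=\abs{TG_jT}^{n/2}$ are uniformly bounded and tend to $1$ in measure. For every ball $B'\Subset B$ we obtain
\[
\int_{B'}\abs{Dg\,T}^n\le\liminf_{j\to\infty}\int_{B'}\kappa_jJ_{f_j}=\int_{B'}\det(Dg\,T).
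\]
Thus $g\circ T$ is $1$-quasiregular. By Liouville's theorem in the form due to Gehring and Reshetnyak \cite[Theorem I.2.5]{Ri}, it is the restriction of a M\"obius transformation. So $g$ is injective, and \eqref{deg} yields $d=1$.
\end{proof}

When $G\in W^{1,1}_{\loc}(\Omega)$ and $D\Subset\Omega$ is a ball, we set
\[
m_D(t)=\int_{\{x\in D\colon\abs{\nabla G(x)}>t\}}\abs{\nabla G}\,dx .
\]

\begin{lemma}\label{meas}
Let $1<p\le n$ and $G\in W^{1,1}_{\loc}(\Omega)$. Suppose that
\begin{equation}\label{tail}
\liminf_{t\to\infty}t^{p-1}m_D(t)=0\qquad\text{for every ball }D\Subset\Omega .
\end{equation}
Then $\HH^{n-p}(B_f)=0$. Condition \eqref{tail} holds if $G\in W^{1,p}_{\loc}(\Omega)$.
\end{lemma}

\begin{proof}
Fix $D$. Let $E_k$ be the set of points $x$ such that $B(x,1/k)\subset D$ and the mean of $\abs{\nabla G}$ over $B(x,r)$ is at least $2/(kr)$ for all $0<r<1/k$. By Lemma~\ref{osc} and the Poincar\'e inequality, $B_f\cap D\subset\bigcup_kE_k$.

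Fix $k$, let $t>1$, and put $r=1/(kt)$. For $x\in E_k$ the mean of $\abs{\nabla G}$ over $B(x,r)$ is at least $2t$. Hence
\[
\int_{B(x,r)\cap\{\abs{\nabla G}>t\}}\abs{\nabla G}\ge t\omega_nr^n ,
\]
where $\omega_n$ is the volume of the unit ball. Choose a maximal family of disjoint balls $B(x_i,r)$, $i=1,\dots,N$, with centers in $E_k$. The balls $B(x_i,2r)$ cover $E_k$, and $Nt\omega_nr^n\le m_D(t)$. Therefore
\[
Nr^{n-p}\le\omega_n^{-1}k^p\,t^{p-1}m_D(t).
\]
The right side tends to zero along a sequence $t\to\infty$, so $\HH^{n-p}(E_k)=0$.

For the last assertion, note that $t^{p-1}m_D(t)$ is at most the integral of $\abs{\nabla G}^p$ over $D\cap\{\abs{\nabla G}>t\}$.
\end{proof}

We turn to the topological part of the proof. It uses two classical results.

\begin{enumerate}[(A)]
\item\label{smith} (Smith; see \cite[Theorem V.2.2]{Bo}.) Let $\ell$ be a prime. The fixed set $E$ of an action of $\Z_\ell$ on a manifold is locally connected, and each of its components is a cohomology manifold over $\F_\ell$. In particular, for $x_0\in E$ there is an integer $m$, $0\le m\le\dim E$, such that the local Borel--Moore homology
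\[
\varinjlim_{W}H^{BM}_j(W;\F_\ell)
\]
is $\F_\ell$ for $j=m$ and zero otherwise. Here $W$ runs over the open neighborhoods of $x_0$ in $E$. If $m=0$, then $x_0$ is isolated in $E$.
\item\label{swan} (Swan \cite{Sw}.) If the Sylow $2$-subgroups of a finite group $\Gamma$ are generalized quaternion, then the $2$-primary Tate cohomology of $\Gamma$ has period $4$. Since $\widehat H^{-1}(\Gamma;\F_2)=\widehat H^0(\Gamma;\F_2)=\F_2$, it follows that $H^3(\Gamma;\F_2)\ne0$ and $H^4(\Gamma;\F_2)\ne0$.
\end{enumerate}
We also need Szpilrajn's theorem \cite[Chapter VII]{HW}: if $k$ is an integer and $\HH^k(E)=0$, then $\dim E\le k-1$.

\begin{proposition}\label{top}
Let $f\colon\Omega\to\R^n$, $n\ge3$, be continuous, discrete, open and sense-preserving. Suppose that $B_f\ne\varnothing$ and $\HH^{n-2}(B_f)=0$. Then
\begin{enumerate}[(i)]
\item\label{i} $n\ge5$ and $\HH^{n-4}(B_f)>0$;
\item\label{ii} $i(x,f)\ge120$ for every $x\in B_f$;
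\item\label{iii} $\HH^{n-2}(f(B_f))>0$.
\end{enumerate}
\end{proposition}

Part \eqref{iii} holds for every nonempty branch set \cite{MRV}. We include it because it comes out of the first step of the proof.

\begin{proof}
We begin with a standard observation \cite{MRV}:
\begin{equation}\label{sc}
\begin{gathered}
\text{if $C$ is relatively closed in a ball $D$ and $\HH^{n-2}(C)=0$,}\\
\text{then $D\setminus C$ is simply connected.}
\end{gathered}
\end{equation}
Indeed, $D\setminus C$ is connected because $\dim C\le n-3$. Let $\gamma$ be a polygonal loop in $D\setminus C$. The cone over $\gamma$ with vertex $a\in D$ meets $C$ only if $a=x+s(e-x)$ for some $x\in\gamma$, $e\in C$ and $s\ge1$. These points $a$ lie in a locally Lipschitz image of $C\times\R^2$, so they form a null set. Any other vertex gives a contraction of $\gamma$ in $D\setminus C$.

Let $d\ge2$ be the least value of $i(x,f)$ on $B_f$, and choose $x_0\in B_f$ with $i(x_0,f)=d$. Fix $r_0$ so small that the properties of $U_r$ and $V_r$ listed in the introduction hold for $r\le r_0$. Put $E=B_f\cap U_{r_0}$ and $F=f(E)$. By \eqref{sum} and the minimality of $d$, each point of $F$ has exactly one preimage in $U_{r_0}$. Since $f\colon U_{r_0}\to V_{r_0}$ is proper, $F$ is closed in $V_{r_0}$ and $f\colon E\to F$ is a homeomorphism. Set
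\[
U_r^*=U_r\setminus E,\qquad V_r^*=V_r\setminus F .
\]
The set $U_r^*$ is connected because $\dim E\le n-3$. Thus $f\colon U_r^*\to V_r^*$ is a connected $d$-sheeted covering. In particular,
\begin{equation}\label{nsc}
V_r^*\text{ is not simply connected for any }r\le r_0 .
\end{equation}
Together with \eqref{sc}, this proves \eqref{iii}.

Next we produce a group action. Choose a ball $D$ and a radius $r_1$ with $U_{r_1}\subset D\subset U_{r_0}$. Suppose that a loop in $V_{r_1}^*$ has a closed lift in $U_{r_1}^*$. By \eqref{sc} this lift is contractible in $D\setminus E\subset U_{r_0}^*$. So the loop is contractible in $V_{r_0}^*$, and all of its lifts are closed. Hence the covering $U_{r_1}^*\to V_{r_1}^*$ is regular. Let $\Gamma$ be its deck group, which has order $d$.

Extend each element of $\Gamma$ to $U_{r_1}$ as the identity on $E$. The extension is continuous, because $f$ is proper and its fibers over $F$ are single points. We obtain an action of $\Gamma$ on $U_{r_1}$ which fixes $E\cap U_{r_1}$, is free elsewhere, and preserves each $U_r$, $r\le r_1$.

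Let $\ell$ be a prime dividing $d$. Apply \eqref{smith} to a subgroup of order $\ell$, and write $m=n-c$ for the resulting integer at $x_0$. Both $m$ and $c$ may depend on $\ell$. Since $\dim E\le n-3$, we have $c\ge3$. For a relatively closed subset $C$ of a ball $D$, Alexander duality gives
\[
\widetilde H^j(D\setminus C;\F_\ell)\cong H^{BM}_{n-1-j}(C;\F_\ell),
\]
naturally with respect to restriction to smaller balls. We apply this in the balls $V_r$, recalling that $F$ is homeomorphic to $E$. We also apply it in small balls centered at $x_0$, which are cofinal with the sets $U_r$. The result is
\begin{equation}\label{link}
\varinjlim_{r\to0}\widetilde H^j(U_r^*;\F_\ell)\cong
\varinjlim_{r\to0}\widetilde H^j(V_r^*;\F_\ell)\cong
\begin{cases}\F_\ell,& j=c-1,\\ 0,& j\ne c-1.\end{cases}
\end{equation}
Let $M$ be the first of these limits for $j=c-1$. It is a $\Gamma$-module of dimension one over $\F_\ell$.

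For a subgroup $\Lambda\subset\Gamma$, consider the Cartan--Leray spectral sequence
\[
H^a(\Lambda;H^b(U_r^*;\F_\ell))\Longrightarrow H^{a+b}(U_r^*/\Lambda;\F_\ell).
\]
Direct limits are exact and commute with the cohomology of a finite group, so we may let $r\to0$. By \eqref{link}, the limiting spectral sequence has only the rows $b=0$ and $b=c-1$. Writing $Q^j_\Lambda=\varinjlim H^j(U_r^*/\Lambda;\F_\ell)$, we get the exact sequence
\begin{equation}\label{gysin}
Q_\Lambda^{j-1}\longrightarrow H^{j-c}(\Lambda;M)\longrightarrow H^j(\Lambda;\F_\ell)\longrightarrow Q^j_\Lambda .
\end{equation}
We draw two conclusions from it.

First take $\Lambda=\Gamma$. Then $U_r^*/\Gamma=V_r^*$, so $Q^j_\Gamma=0$ for $j\ne0,c-1$ by \eqref{link}. Hence
\begin{equation}\label{van}
H^j(\Gamma;\F_\ell)=0\qquad\text{for }0<j<c-1 .
\end{equation}
As $c\ge3$, this gives $H^1(\Gamma;\F_\ell)=0$ for every prime $\ell$ dividing $d$. Thus $\Gamma$ is perfect.

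Second, $\Gamma$ has no subgroup $\Lambda\cong\Z_\ell\times\Z_\ell$. Such a subgroup would act trivially on $M$. Also $Q^j_\Lambda=0$ for $j>n$, because $U_r^*/\Lambda$ is an $n$-manifold. Then \eqref{gysin} would give $H^{j-c}(\Lambda;\F_\ell)\cong H^j(\Lambda;\F_\ell)$ for large $j$, whereas $H^j(\Lambda;\F_\ell)$ has dimension $j+1$. It follows that every Sylow subgroup of $\Gamma$ is cyclic or generalized quaternion \cite[\S VI.9]{Br}.

Now let $\ell$ be the least prime dividing $d$. If a Sylow $\ell$-subgroup were cyclic, then $\Gamma$ would have a normal $\ell$-complement by Burnside's transfer theorem \cite[Chapter 5]{Is}. This is impossible for a perfect group. Hence $\ell=2$, and the Sylow $2$-subgroups are generalized quaternion. In particular, $8$ divides $d$.

Being perfect and nontrivial, $\Gamma$ has a nonabelian simple quotient. The only such group of order less than $120$ has order $60$. So $d<120$ would force $d=60$, which is not divisible by $8$. This proves \eqref{ii}.

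It remains to find $c$ for $\ell=2$, in which case $M$ is the trivial module $\F_2$. By \eqref{swan} we have $H^3(\Gamma;\F_2)\ne0$, so \eqref{van} gives $c\le4$. If $c=3$, then \eqref{gysin} with $j=4$ shows that $H^4(\Gamma;\F_2)$ is a quotient of $H^1(\Gamma;\F_2)=0$, contrary to \eqref{swan}. Therefore $c=4$ and $m=n-4$, so $n\ge4$.

If $n=4$, then $m=0$ and $x_0$ is isolated in $E$. For small $r$ the set $V_r^*$ is then a punctured ball, which contradicts \eqref{nsc}. Thus $n\ge5$. Finally, $\dim E\ge m=n-4$, so $\HH^{n-4}(E)>0$ by Szpilrajn's theorem. This proves \eqref{i}.
\end{proof}

Under the assumptions of Theorem~\ref{T1}, Lemma~\ref{meas} gives $\HH^{n-2}(B_f)=0$. Since $n\le4$, Proposition~\ref{top}\eqref{i} shows that $B_f$ is empty. \qed

\section{Proof of Theorem \ref{T2}}

Note that $2\le p\le4<n$. Suppose that $B_f\ne\varnothing$. By Lemma~\ref{meas} we have $\HH^{n-p}(B_f)=0$. In particular $\HH^{n-2}(B_f)=0$, so Proposition~\ref{top} applies. If $p=4$, its part \eqref{i} is already a contradiction.

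Otherwise $n-p=(n-2)\mu$. We use the local distortion estimate \cite[Theorem III.4.7]{Ri}: for each $x\in\Omega$ there is a constant $C$ such that
\[
\abs{f(y)-f(x)}\le C\abs{y-x}^{\alpha},\qquad \alpha=\Bigl(\frac{i(x,f)}{K_I(f)}\Bigr)^{1/(n-1)},
\]
for all $y$ near $x$. By Proposition~\ref{top}\eqref{ii}, we have $\alpha\ge\mu$ at every branch point. Hence $B_f$ is the union of the sets
\[
A_k=\bigl\{x\in B_f\colon \abs{f(y)-f(x)}\le k\abs{y-x}^\mu\text{ for all }y\in\Omega\cap B(x,1/k)\bigr\}.
\]
A subset of $A_k$ of diameter $\delta<1/k$ has an image of diameter at most $k\delta^\mu$. Since $\HH^{(n-2)\mu}(A_k)=0$, it follows that $\HH^{n-2}(f(A_k))=0$ for every $k$. This contradicts Proposition~\ref{top}\eqref{iii}. \qed

\section{Proof of Theorem \ref{T3}}

The proof of Theorem~\ref{T1}, and that of Theorem~\ref{T2} for $K_I(f)\le120$, used the Sobolev hypothesis only through condition \eqref{tail} with $p=2$. So it is enough to verify this condition.

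Suppose that it fails for a ball $D\Subset\Omega$. Then there are $c>0$ and $t_0\ge1$ such that $m_D(t)\ge c/t$ for all $t\ge t_0$. The function $\varphi(t)=P(t)/t$ is continuous and nondecreasing on $(0,\infty)$. By Fubini's theorem and integration by parts, for every $R>t_0$,
\begin{align*}
\int_DP(\abs{\nabla G_f})\,dx
&\ge\int_{t_0}^Rm_D(t)\,d\varphi(t)\ge c\int_{t_0}^R\frac{d\varphi(t)}{t}\\
&\ge c\int_{t_0}^R\frac{P(t)}{t^3}\,dt-c\,\frac{\varphi(t_0)}{t_0}.
\end{align*}
By \eqref{div} the last expression tends to infinity with $R$. This contradicts the local integrability of $P(\abs{\nabla G_f})$. \qed

\section{Examples}

\begin{example}\label{wind}
For every $n\ge3$ there is a quasiregular mapping $f\colon\R^n\to\R^n$ with $K_I(f)=2$, $B_f\ne\varnothing$ and $G_f\in W^{1,1}_{\loc}$, such that $P(\abs{\nabla G_f})\in L^1_{\loc}$ whenever the integral in \eqref{div} converges. In particular, $G_f\in W^{1,p}_{\loc}$ for all $p<2$.
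\end{example}

\begin{proof}
Take the winding map, given in cylindrical coordinates by $f(r,\theta,x')=(r,2\theta,x')$, $x'\in\R^{n-2}$. It branches along $\{r=0\}$. Its singular values are $2,1,\dots,1$, so $K_I(f)=2$ and
\[
G_f=2^{-2/n}(I+3\,e_\theta\otimes e_\theta).
\]
This tensor is smooth off the axis, and $\abs{\nabla G_f}=a/r$ for a constant $a>0$. Hence $G_f\in W^{1,1}_{\loc}$, and
\[
\int_0^1P(a/r)\,r\,dr=a^2\int_a^\infty\frac{P(t)}{t^3}\,dt .\qedhere
\]
\end{proof}

\begin{example}\label{ico}
For every $n\ge5$ there is a discrete, open, sense-preserving mapping $f\colon\R^n\to\R^n$ whose branch set is an $(n-4)$-plane, on which $i(x,f)=120$. Thus the numbers $5$, $n-4$ and $120$ in Proposition~\ref{top} cannot be improved.
\end{example}

\begin{proof}
This example is well known; see \cite{AP}. The binary icosahedral group $I^*\subset SO(4)$ has order $120$ and acts freely on $\R^4\setminus\{0\}$. The quotient $\R^4/I^*$ is the open cone over the Poincar\'e homology sphere. By the double suspension theorem of Edwards and Cannon \cite{Ca}, there is a homeomorphism $h\colon(\R^4/I^*)\times\R^{n-4}\to\R^n$. Compose the orbit map with $h$, and with a reflection if necessary. The resulting mapping branches exactly on $\{0\}\times\R^{n-4}$, with index $120$.
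\end{proof}

The homeomorphism $h$ is purely topological. Example~\ref{ico} therefore does not decide the case left open after Theorem~\ref{T2}.

\end{document}
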